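\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\tr}{tr}

\title[Lieb-Thirring inequalities for surface potentials]{An elementary proof of the sharp Lieb-Thirring inequalities for surface potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Lieb-Thirring inequalities of Frank and Laptev for potentials on a hyperplane. The sharp constants are obtained by completing a square, and the full range of exponents by an application of Bessel's inequality.
\end{abstract}

\maketitle


\section{Introduction}

The negative eigenvalues of a Schr\"odinger operator in $L_2(\R^N)$ are controlled by the inequalities of Lieb-Thirring and Cwikel-Lieb-Rozenblum,
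\begin{equation}\label{eq:lt}
  \tr(-\Delta-V)_-^\gamma \leq L_{\gamma,N} \int_{\R^N} V(x)_+^{\gamma+N/2}\,dx\,;
\end{equation}
see the book \cite{FLW} for their history and range of validity. We write $a_\pm:=\max\{\pm a,0\}$, and for $\gamma=0$ the trace is the number of negative eigenvalues. Frank and Laptev \cite{FL} found the counterpart of \eqref{eq:lt} for potentials concentrated on a hyperplane. They identified all exponents $\gamma$ for which it holds, as well as the best constant for $\gamma\geq 3/2$.

Their proof rests on two substantial theorems. The sharp constant is derived from the Lieb-Thirring inequality for operator-valued potentials. This was proved by Laptev and Weidl \cite{LW} with trace formulas from matrix scattering theory and then, more simply, by Benguria and Loss \cite{BL1}, who remove the eigenvalues one after another by commutation. Both arguments treat matrices and are followed by an approximation. The range of exponents is derived from Daubechies' inequality \cite{D} for $\sqrt{-\Delta}-v$, for which shorter proofs are now available \cite{F,HKRV}.

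The aim of this note is to prove both results of \cite{FL} without using either theorem. For the sharp constant we normalize the eigenfunction with eigenvalue $-\kappa^2$ to have squared norm $\kappa$ and expand a single explicit square (Lemma \ref{square}). This two-line computation replaces the scattering theory, the commutations and the passage from matrices to operators. For the range of exponents we compare the value of a function at a boundary point $x$ with its value at height $1/(2v(x))$ above $x$, where Bessel's inequality applies. All dimensions and exponents, including the endpoint $\gamma=0$, are covered at once.

Several ideas are borrowed. The induction over the dimension is due to Laptev and Weidl \cite{LW}, and we arrange it as in \cite{FL}. The exponent is raised by the argument of Aizenman and Lieb \cite{AL}. Working with finite families of vector-valued functions follows \cite{DLL}. The closest predecessor of Lemma \ref{square} is the work of Read and Schulz \cite{RS} on the case $\gamma=1$. Extending a scalar argument from \cite{BL2}, they introduced the cumulative Gram matrix and used it to complete a square; for $\gamma=3/2$ they rely on \cite{LW}. Paths of matrices joining $\pm\operatorname{diag}(\kappa_j)$ appear in the treatment of $1/2<\gamma<3/2$ in \cite{O}, where they are constructed by a continuation argument. Our observation, which we have not found in the literature, is that at $\gamma=3/2$ the above normalization makes the cumulative Gram matrix itself such a path, and that the resulting square leaves no remainder. The origins of the second argument are discussed in Subsection \ref{sec:relation}.


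\section{Surface potentials and sharp constants}

\subsection{Main results}

Let $d\geq 1$ and $\R^{d+1}_+:=\R^d\times(0,\infty)$. We call $v$ \emph{admissible} if $0\leq v\in L_p(\R^d)$ for some $1<p<\infty$ with $p\geq d$. For such $v$ let $H(v)=H_d(v)$ be the self-adjoint operator in $L_2(\R^{d+1}_+)$ with quadratic form
\begin{equation}\label{eq:form}
  h[u]:=\iint_{\R^{d+1}_+} |\nabla u|^2\,dx\,dy - \int_{\R^d} v(x)|u(x,0)|^2\,dx,
  \qquad u\in H^1(\R^{d+1}_+)\,.
\end{equation}
The map $u\mapsto u(\cdot,0)$ is bounded from $H^1(\R^{d+1}_+)$ to $L_{2p/(p-1)}(\R^d)$ and compact into $L_2$ of any ball. Approximating $v$ in $L_p$ by bounded functions of compact support, one sees that the boundary term is a compact form on $H^1$. Thus $h$ is closed and bounded below, and the negative spectrum of $H(v)$ is discrete.

The semi-classical constant is
\begin{equation}\label{eq:class}
  L_{\gamma,d}^\cl := \int_{\R^d} (1-|\xi|^2)_+^\gamma\,\frac{d\xi}{(2\pi)^d}
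  = \frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+d/2+1)}\,,
\end{equation}
where $a_+^0$ means $1$ for $a>0$ and $0$ otherwise. The following are Theorems 2.1 and 2.2 of \cite{FL}.

\begin{theorem}[\textbf{Range of exponents}]\label{main1}
  Let $d\geq 1$ and $\gamma\geq 0$. There is a finite constant $S_{\gamma,d}$ such that
  \begin{equation}\label{eq:main1}
    \tr\left[H(v)\right]_-^\gamma \leq S_{\gamma,d}\int_{\R^d} v(x)^{2\gamma+d}\,dx
  \end{equation}
  for all $0\leq v\in L_{2\gamma+d}(\R^d)$ if and only if $2\gamma+d>1$, that is, unless $d=1$ and $\gamma=0$.
\end{theorem}

\begin{theorem}[\textbf{Sharp constants}]\label{main2}
  For $d\geq 1$ and $\gamma\geq 3/2$ the smallest possible value of $S_{\gamma,d}$ is $L_{\gamma,d}^\cl$.
\end{theorem}

The proofs, given in Subsections \ref{sec:main1proof} and \ref{sec:lifting} respectively, are independent of each other. Both use the identity
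\begin{equation}\label{eq:halfline}
  \int_0^\infty \left(|\phi'|^2+a^2|\phi|^2\right)dy - a|\phi(0)|^2
  = \int_0^\infty |\phi'+a\phi|^2\,dy \geq 0
\end{equation}
for $\phi\in H^1(\R_+)$ and $a\geq 0$. We also use the standard fact that, when some or all of the variables $x_i$ are fixed, almost every slice of $u\in H^1(\R^{d+1}_+)$ is again in $H^1$ and has the corresponding slice of $u(\cdot,0)$ as its boundary value. The same is true after a Fourier transform in $x$.


\subsection{Completing a square}

Let $\mathfrak H$ be a separable Hilbert space, with inner product linear in the second argument.

\begin{lemma}\label{square}
  For $u_1,\ldots,u_n\in H^1(\R,\mathfrak H)$ consider the Gram matrices
  $$
  g(s):=\big(\langle u_i(s),u_j(s)\rangle_{\mathfrak H}\big)_{i,j=1}^n\,,
  \qquad G:=\int_\R g(s)\,ds\,.
  $$
  Then
  \begin{equation}\label{eq:square}
    \sum_{j=1}^n\int_\R \|u_j'(s)\|_{\mathfrak H}^2\,ds
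    \geq 2\int_\R \tr g(s)^2\,ds - \frac13\tr G^3\,.
  \end{equation}
\end{lemma}

\begin{proof}
  Define $U(s):\C^n\to\mathfrak H$ by $U(s)c:=\sum_j c_ju_j(s)$, so that $g=U^*U$, and put
  $$
  A(s):=\int_{-\infty}^s g(r)\,dr-\int_s^\infty g(r)\,dr\,.
  $$
  This matrix is Hermitian and bounded, with $A'=2g$ and $A(\pm\infty)=\pm G$. Since $g$ and $g'=(U')^*U+U^*U'$ are integrable, $g(\pm\infty)=0$. Denoting the Hilbert-Schmidt norm by $\|\cdot\|_2$ and using cyclicity of the trace, we have almost everywhere
  \begin{align*}
    0\leq\|U'+UA\|_2^2
    &= \|U'\|_2^2+\tr(Ag')+\tr(A^2g) \\
    &= \|U'\|_2^2-2\tr g^2+\frac{d}{ds}\tr\Big(Ag+\frac16A^3\Big)\,.
  \end{align*}
  The integral of the last term over $\R$ is $\frac13\tr G^3$, and \eqref{eq:square} follows.
\end{proof}


\subsection{Induction over the dimension}\label{sec:lifting}

As in \cite[Thm.~2.3]{FL}, we carry a spectral parameter through the induction and start from $d=0$. In that case an admissible $v$ is a non-negative number, $H_0(v)$ is the operator in $L_2(\R_+)$ with form $\int_0^\infty|\phi'|^2\,dy-v|\phi(0)|^2$, integrals over $\R^0$ are omitted, and $L_{\gamma,0}^\cl=1$.

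\begin{theorem}\label{shifted}
  If $d\geq 0$, $\gamma\geq 3/2$, $\tau\geq 0$ and $v$ is admissible, then
  \begin{equation}\label{eq:shifted}
    \tr\left[H_d(v)+\tau\right]_-^\gamma
    \leq L_{\gamma,d}^\cl\int_{\R^d}\left(v(x)^2-\tau\right)_+^{\gamma+d/2}dx\,.
  \end{equation}
\end{theorem}

\begin{proof}
  The form of $H_0(v)$ is non-negative on the subspace $\{\phi(0)=0\}$, which has codimension one. Hence its negative spectrum consists of at most one simple eigenvalue, and by \eqref{eq:halfline} this eigenvalue is at least $-v^2$. This proves \eqref{eq:shifted} for $d=0$.

  Let $d\geq1$ and suppose that the theorem holds in dimension $d-1$. We first treat $\gamma=3/2$. Take finitely many negative eigenvalues $-\kappa_1^2,\ldots,-\kappa_n^2$ of $H_d(v)+\tau$, with $\kappa_j>0$, and mutually orthogonal eigenfunctions $u_j$ normalized by
  $$
  \|u_j\|^2=\kappa_j\,.
  $$
  Write $x=(s,x')\in\R\times\R^{d-1}$ and regard $u_j$ as an element of $H^1(\R,\mathfrak H)$ with $\mathfrak H=L_2(\R^d_+)$. In the notation of Lemma \ref{square} we have $G=\operatorname{diag}(\kappa_1,\ldots,\kappa_n)$. For almost every $s$ the potential $v(s,\cdot)$ is admissible. Let $q_s$ be the quadratic form of $H_{d-1}(v(s,\cdot))+\tau$ and $W_s$ the negative part of this operator. By Fubini's theorem,
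  $$
  -\kappa_j^3=h[u_j]+\tau\|u_j\|^2
  =\int_\R\left(\|u_j'(s)\|_{\mathfrak H}^2+q_s[u_j(s)]\right)ds\,.
  $$
  We sum over $j$ and insert \eqref{eq:square} to get
  \begin{equation}\label{eq:slices}
    \frac23\sum_j\kappa_j^3
    \leq\int_\R\Big(-\sum_j q_s[u_j(s)]-2\tr g(s)^2\Big)\,ds\,.
  \end{equation}
  With $U=U(s)$ as in the proof of the lemma, $\|UU^*\|_2^2=\tr g(s)^2$, and therefore
  $$
  -\sum_j q_s[u_j(s)]\leq\tr(W_sUU^*)\leq\|W_s\|_2\,\|UU^*\|_2
  \leq\frac18\tr W_s^2+2\tr g(s)^2\,.
  $$
  So the integrand in \eqref{eq:slices} is at most $\frac18\tr W_s^2$. Estimating this by the induction hypothesis with exponent $2$, we arrive at
  $$
  \sum_j\kappa_j^3
  \leq\frac3{16}\,L_{2,d-1}^\cl\int_{\R^d}\left(v(x)^2-\tau\right)_+^{(3+d)/2}dx\,.
  $$
  By \eqref{eq:class} the constant equals $L_{3/2,d}^\cl$. Since the finite collection of eigenvalues was arbitrary, this is \eqref{eq:shifted} for $\gamma=3/2$.

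  For $\gamma>3/2$ we argue as in \cite{AL}. By scaling there is a $c_\gamma>0$ such that
  $$
  a_+^\gamma=c_\gamma\int_0^\infty(a-\sigma)_+^{3/2}\,\sigma^{\gamma-5/2}\,d\sigma\,,
  \qquad a\in\R\,.
  $$
  The right side of \eqref{eq:shifted} equals $(2\pi)^{-d}\iint(v(x)^2-|\xi|^2-\tau)_+^\gamma\,dx\,d\xi$. Hence, if we take the inequality with exponent $3/2$ and parameter $\tau+\sigma$ and integrate it against $c_\gamma\sigma^{\gamma-5/2}\,d\sigma$, we obtain \eqref{eq:shifted}. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
  The case $\tau=0$ of Theorem \ref{shifted} is \eqref{eq:main1} with constant $L_{\gamma,d}^\cl$. To see that no smaller constant works, let $v$ be the characteristic function of $Q=(0,\ell)^d$. The functions
  $$
  u_k(x,y):=e^{-y}\prod_{i=1}^d\sin(\pi k_ix_i/\ell)\,,\qquad k\in\{1,2,\ldots\}^d,
  $$
  extended by zero for $x\notin Q$, belong to $H^1(\R^{d+1}_+)$. They are orthogonal both in $L_2$ and with respect to $h$, and $h[u_k]=(\pi^2|k|^2/\ell^2-1)\|u_k\|^2$. By the variational principle, any constant in \eqref{eq:main1} satisfies
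  $$
  S_{\gamma,d}\geq\ell^{-d}\sum_k\left(1-\pi^2|k|^2/\ell^2\right)_+^\gamma\,.
  $$
  As $\ell\to\infty$, this Riemann sum converges to the integral in \eqref{eq:class}.
\end{proof}


\subsection{Further remarks}

\subsubsection{The choice of the square}
For $n=1$, $\mathfrak H=\C$ and $u(s)=\kappa/(\sqrt2\cosh\kappa s)$ one finds $G=\kappa$, $A(s)=\kappa\tanh\kappa s$ and $u'+uA=0$. Thus the square vanishes on the ground state of the soliton potential $2\kappa^2/\cosh^2\kappa s$, when that state is normalized as in our proof.

\subsubsection{The theorem of Laptev and Weidl}
If one takes $q_s[\phi]=-\langle\phi,V(s)\phi\rangle_{\mathfrak H}$ with an operator-valued potential $V\geq0$, then \eqref{eq:slices} and the estimate after it give $\sum_j\kappa_j^3\leq\frac3{16}\int_\R\tr V(s)^2\,ds$ for the eigenvalues $-\kappa_j^2$ of $-d^2/ds^2-V$. So the same lines also prove the inequality from \cite{LW} on which the original argument was based.

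\subsubsection{Potentials on a hyperplane}
The operator $-\Delta-v(x)\delta(y)$ in $L_2(\R^{d+1})$ is non-negative on functions that are odd in $y$ and unitarily equivalent to $H(v/2)$ on those that are even. As noted in \cite{FL}, both theorems therefore carry over to it, with constants multiplied by $2^{-2\gamma-d}$. Potentials of variable sign are covered by $H(v)\geq H(v_+)$.


\section{The number of eigenvalues}

\subsection{Statement of the result}

Let $N(-\tau,H(v))$ be the total multiplicity of the eigenvalues of $H(v)$ in $(-\infty,-\tau)$. Theorem \ref{main1} will follow from one phase space bound.

\begin{theorem}\label{count}
  Put $F(r):=4e^{-r}/r$ and $F(\infty):=0$. If $d\geq1$, $\tau\geq0$ and $v$ is admissible, then
  \begin{equation}\label{eq:count}
    N(-\tau,H(v))\leq\iint_{\R^d\times\R^d}
    F\bigg(\frac{\sqrt{|\xi|^2+\tau}}{v(x)}\bigg)\frac{dx\,d\xi}{(2\pi)^d}\,.
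  \end{equation}
\end{theorem}


\subsection{Moving away from the boundary}

\begin{proof}[Proof of Theorem \ref{count}]
  Since $F$ is decreasing, the case $\tau=0$ follows by letting $\tau\downarrow0$. So let $\tau>0$, $n:=N(-\tau,H(v))<\infty$ and $\omega(\xi):=\sqrt{|\xi|^2+\tau}$. Suppose that $u\neq0$ lies in the span of the $n$ eigenfunctions, and let $f:=u(\cdot,0)$. Taking the unitary Fourier transform in $x$ and applying \eqref{eq:halfline} with $a=\omega(\xi)$, we find
  \begin{equation}\label{eq:boundary}
    \int_{\R^d}\omega|\hat f|^2\,d\xi
    \leq\iint_{\R^{d+1}_+}\left(|\nabla u|^2+\tau|u|^2\right)dx\,dy
    <\int_{\R^d}v|f|^2\,dx\,.
  \end{equation}
  In particular $f\neq0$, so these boundary values form a space of dimension $n$. Choose a basis $f_1,\ldots,f_n$ of this space such that the functions $\omega^{1/2}\hat f_j$ are orthonormal in $L_2(\R^d)$. Then $\int v|f_j|^2\,dx>1$ by \eqref{eq:boundary}.

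  The Poisson extension
  $$
  w_j(x,y):=(2\pi)^{-d/2}\int_{\R^d}e^{ix\cdot\xi-y\omega(\xi)}\hat f_j(\xi)\,d\xi
  $$
  is smooth for $y>0$, belongs to $H^1(\R^{d+1}_+)$ and has boundary value $f_j$. Plancherel's theorem and Bessel's inequality give, respectively,
  \begin{equation}\label{eq:bessel}
    \iint_{\R^{d+1}_+}|\partial_yw_j|^2\,dx\,dy=\frac12
    \qquad\text{and}\qquad
    \sum_j|w_j(x,y)|^2\leq\int_{\R^d}\frac{e^{-2y\omega(\xi)}}{\omega(\xi)}\,\frac{d\xi}{(2\pi)^d}\,,
  \end{equation}
  the latter at every point of $\R^{d+1}_+$. By the fundamental theorem of calculus and the Schwarz inequality we have, for almost every $x$ and all $y>0$,
  \begin{equation}\label{eq:split}
    |f_j(x)|^2\leq2|w_j(x,y)|^2+2y\int_0^\infty|\partial_yw_j(x,y')|^2\,dy'\,.
  \end{equation}
  Where $v(x)>0$ we choose $y=1/(2v(x))$. Multiplying by $v(x)$, summing over $j$, integrating and using \eqref{eq:bessel}, we obtain
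  $$
  n\leq\sum_j\int_{\R^d}v|f_j|^2\,dx
  \leq2\iint_{\{v>0\}\times\R^d}\frac{v(x)}{\omega(\xi)}\,e^{-\omega(\xi)/v(x)}\,\frac{dx\,d\xi}{(2\pi)^d}+\frac n2\,,
  $$
  which is \eqref{eq:count}.
\end{proof}


\subsection{Proof of Theorem \ref{main1}}\label{sec:main1proof}

Let $p:=2\gamma+d>1$, so that every $0\leq v\in L_p(\R^d)$ is admissible. Since $F(r)=\int_r^\infty|F'(\lambda)|\,d\lambda$, we can write \eqref{eq:count} as
$$
N(-\tau,H(v))\leq\int_0^\infty|F'(\lambda)|
\iint\left(\lambda^2v(x)^2-|\xi|^2-\tau\right)_+^0\frac{dx\,d\xi}{(2\pi)^d}\,d\lambda\,.
$$
We set $\tau=0$ if $\gamma=0$, and integrate against $\gamma\tau^{\gamma-1}\,d\tau$ if $\gamma>0$. In either case
\begin{align*}
  \tr\left[H(v)\right]_-^\gamma
  &\leq\int_0^\infty|F'(\lambda)|
  \iint\left(\lambda^2v(x)^2-|\xi|^2\right)_+^\gamma\frac{dx\,d\xi}{(2\pi)^d}\,d\lambda\\
  &=L_{\gamma,d}^\cl\int_0^\infty|F'(\lambda)|\,\lambda^p\,d\lambda\int_{\R^d}v(x)^p\,dx\,.
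\end{align*}
As $|F'(\lambda)|=4e^{-\lambda}(\lambda^{-1}+\lambda^{-2})$ and $p>1$, the integral over $\lambda$ converges, and \eqref{eq:main1} holds with the constant
\begin{equation}\label{eq:constant}
  4p\,\Gamma(p-1)\,L_{\gamma,d}^\cl\,.
\end{equation}

It remains to disprove \eqref{eq:main1} for $d=1$ and $\gamma=0$, which is done with the usual logarithmic cut-off. Let $v=\alpha>0$ on $[-1,1]$ and $v=0$ elsewhere. For $R>1$ put
$$
u(x,y):=\min\Big\{1,\frac{(\ln(R/r))_+}{\ln R}\Big\}\,,\qquad r=\sqrt{x^2+y^2}\,.
$$
Then $h[u]=\pi/\ln R-2\alpha$, which is negative for large $R$. So $H(v)$ has a negative eigenvalue for every $\alpha>0$, although $\int v\,dx=2\alpha$ is arbitrarily small. \qed


\subsection{Relation with other proofs of the CLR inequality}\label{sec:relation}

The idea of applying Bessel's inequality to functions that are orthonormal with respect to the kinetic energy is taken from Rumin \cite{R} and Frank \cite{F}. The splitting into a bounded part and a Hilbert-Schmidt part goes back to Cwikel \cite{C}. It was streamlined in \cite{HKRV}, where a Fourier multiplier is evaluated at a scale depending on the potential. Our argument belongs to this family, and the simplification here is smaller than for Theorem \ref{main2}. What the half-space contributes is that the splitting is just \eqref{eq:split}. This one line takes the place of the decomposition into energy layers in \cite{R,F}, and of the Birman-Schwinger principle, the singular value inequalities and the maximal multiplier bound in \cite{HKRV}. The correspondence between $H(v)$ and $\sqrt{-\Delta+\tau}-v$ established in \cite{FL} is not needed either, since \eqref{eq:boundary} suffices.

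We have not tried to optimize \eqref{eq:constant}. For $d=2$ and $\gamma=0$ it equals $8L_{0,2}^\cl$, whereas \cite{FL} deduces the value $6.04\,L_{0,2}^\cl$ from Daubechies' method. Such numerical bounds for $\gamma<3/2$ are not part of Theorems \ref{main1} and \ref{main2}, and we do not reprove them.


\begin{thebibliography}{HKRV}

\bibitem[AL]{AL} M. Aizenman, E. H. Lieb, \textit{On semi-classical bounds for eigenvalues of Schr\"odinger operators}. Phys. Lett. A \textbf{66} (1978), 427--429.

\bibitem[BL1]{BL1} R. Benguria, M. Loss, \textit{A simple proof of a theorem of Laptev and Weidl}. Math. Res. Lett. \textbf{7} (2000), 195--203.

\bibitem[BL2]{BL2} R. Benguria, M. Loss, \textit{Connection between the Lieb-Thirring conjecture for Schr\"odinger operators and an isoperimetric problem for ovals on the plane}. Contemp. Math. \textbf{362} (2004), 53--61.

\bibitem[C]{C} M. Cwikel, \textit{Weak type estimates for singular values and the number of bound states of Schr\"odinger operators}. Ann. of Math. \textbf{106} (1977), 93--100.

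\bibitem[D]{D} I. Daubechies, \textit{An uncertainty principle for fermions with generalized kinetic energy}. Comm. Math. Phys. \textbf{90} (1983), 511--520.

\bibitem[DLL]{DLL} J. Dolbeault, A. Laptev, M. Loss, \textit{Lieb-Thirring inequalities with improved constants}. J. Eur. Math. Soc. \textbf{10} (2008), 1121--1126.

\bibitem[F]{F} R. L. Frank, \textit{Cwikel's theorem and the CLR inequality}. J. Spectr. Theory \textbf{4} (2014), 1--21.

\bibitem[FL]{FL} R. L. Frank, A. Laptev, \textit{Spectral inequalities for Schr\"odinger operators with surface potentials}. In: Spectral theory of differential operators, Amer. Math. Soc. Transl. Ser. 2 \textbf{225} (2008), 91--102; arXiv:0711.3473.

\bibitem[FLW]{FLW} R. L. Frank, A. Laptev, T. Weidl, \textit{Schr\"odinger operators: eigenvalues and Lieb-Thirring inequalities}. Cambridge Studies in Advanced Mathematics \textbf{200}, Cambridge University Press, 2023.

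\bibitem[HKRV]{HKRV} D. Hundertmark, P. Kunstmann, T. Ried, S. Vugalter, \textit{Cwikel's bound reloaded}. Invent. Math. \textbf{231} (2023), 111--167; arXiv:1809.05069.

\bibitem[LW]{LW} A. Laptev, T. Weidl, \textit{Sharp Lieb-Thirring inequalities in high dimensions}. Acta Math. \textbf{184} (2000), 87--111.

\bibitem[O]{O} OpenAI, \textit{Sharp one-dimensional Lieb-Thirring constants} and \textit{Sharp one-dimensional Lieb-Thirring inequalities for matrix potentials}. Preprints (September 23 and October 5, 2026), \texttt{github.com/openai/math}.

\bibitem[RS]{RS} L. Read, M. R. Schulz, \textit{The sharp one-dimensional Lieb-Thirring inequality for the sum of eigenvalues}. Preprint (2026), arXiv:2609.10478.

\bibitem[R]{R} M. Rumin, \textit{Spectral density and Sobolev inequalities for pure and mixed states}. Geom. Funct. Anal. \textbf{20} (2010), 817--844.

\end{thebibliography}

\end{document}
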